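\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pa}{\mathcal P}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title[Exact dimensionality for critical circle maps]
{Exact dimensionality and multifractal universality for critical circle maps}
\author{Claude}
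\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for Lebesgue almost every rotation number, the invariant measure of a $C^4$ cubic critical circle map is exact dimensional, and that its dimension is a universal constant in $(0,1)$. For the same rotation numbers we prove the multifractal formalism, with a universal spectrum. Lebesgue measure may be replaced by any ergodic measure of the Gauss map with finite Lyapunov exponent. We also obtain formulas for the Hausdorff and packing dimensions of the invariant measure of every multicritical circle map with irrational rotation number. If the continued fraction denominators grow superexponentially, then the Hausdorff dimension is the reciprocal of the irrationality exponent, and the packing dimension is $1/2$.
\end{abstract}

\maketitle

\textbf{MSC 2020:} 37E10, 37E20, 37C45, 37D35, 11K50.

\textbf{Keywords:} Critical circle maps, exact dimensionality, multifractal spectrum, renormalization, Gauss map, natural extensions.

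\section{Introduction}

In this paper we study the invariant measure $\mu$ of a smooth circle homeomorphism with critical points and irrational rotation number $\rho=[a_1,a_2,\ldots]$. This measure is singular. Graczyk and \'Swi\k{a}tek \cite{GS} measured its singularity by a lower and an upper exponent, that is, by its lower and upper pointwise dimensions. They observed that the two exponents coincide for quadratic irrationals $\rho$, granted the universality of renormalization. For a typical $\rho$ the partial quotients are unbounded and the geometry is not self-similar. To our knowledge it has remained open whether the exponents then coincide, and whether $\mu$ has a universal multifractal spectrum like the one found for the golden mean in \cite{JKLPS}, \cite{HJKPS}. We answer both questions affirmatively for maps with one cubic critical point.

Section \ref{back} collects the known results that we use: the real bounds, the renormalization horseshoe, and $C^1$ rigidity.

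In Section \ref{all} we treat all multicritical circle maps and all irrational $\rho$. Let $q_n$ be the denominators of $\rho$, and let $\chi_n$ be the $\mu$-average of $-\log|I|$ over the intervals $I$ of the $n$-th dynamical partition. Theorem \ref{general} states that at $\mu$-almost every point the lower and upper pointwise dimensions are
$$
\liminf_{n\to\infty}\frac{\log q_n}{\chi_n+\log a_{n+1}}
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log q_n}{\chi_n}.
$$
This gives a criterion for exact dimensionality, in Corollary \ref{criterion}. When $q_n$ grows superexponentially, it gives values which depend only on $\rho$, in Corollary \ref{super}.

Next, in Section \ref{natext}, we show that for a cubic map the scaling ratios of the dynamical partitions are, up to a bounded factor, stationary functions on the natural extension of the Gauss map.

In Section \ref{thermo} we use this to construct a universal pressure function, and we prove that it is differentiable. Our main results follow. Theorem \ref{exact} gives the exact dimensionality of $\mu$ for typical $\rho$, and also the existence of the exponent at Lebesgue typical points of the circle. Theorem \ref{multi} gives the multifractal spectrum. The case of Lebesgue almost every $\rho$ is Corollary \ref{gauss}.

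The closest earlier results are the following. For $\rho$ of bounded type, it was proved in \cite{GS} that both exponents lie strictly between $0$ and $1$. For general $\rho$, with irrationality exponent $2+\tau$, Trujillo \cite{Tr} proved that the Hausdorff dimension of $\mu$ is at most $1/(1+\tau)$, and he gave a positive lower bound for Diophantine $\rho$. The rigidity theorems of \cite{KT}, \cite{GMM} imply that for smooth cubic maps each exponent depends only on $\rho$, but they do not compare the two exponents. The spectrum for the golden mean was treated rigorously by Collet, Lebowitz and Porzio \cite{CLP}, and a thermodynamic formalism for critical circle maps was constructed by Khanin \cite{Kh}.

The idea that renormalization along a typical rotation number is a stationary process goes back to Farmer and Satija \cite{FS} and to Lanford \cite{La}. Our passage from Gibbs measures to the spectrum follows the scheme of \cite{BMP}; see \cite{Ki} for random systems. For a single quasi-Bernoulli measure, the differentiability of the pressure is due to Heurteaux \cite{He}.

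\section{Background on critical circle maps}\label{back}

\subsection{Notions from dimension theory and continued fractions}
Let $\T=\R/\Z$. We write $|\cdot|$ for Lebesgue measure and $B(x,r)$ for closed balls. For a probability measure $\mu$ on $\T$, let $\underline d_\mu(x)$ and $\overline d_\mu(x)$ be the lower and upper limits of
$$
\frac{\log\mu(B(x,r))}{\log r}
$$
as $r\to0$. When they agree, their value is denoted by $d_\mu(x)$. If they are constant $\mu$-a.e., these constants are the Hausdorff dimension $\HD(\mu)$ and the packing dimension $\PD(\mu)$. The measure is \textit{exact dimensional} if $d_\mu$ exists and is constant $\mu$-a.e.

Let $\rho=[a_1,a_2,\ldots]\in(0,1)$ be irrational, with convergents $p_n/q_n$, where $q_{-1}=0$ and $q_0=1$. Put $\theta_{-1}=1$ and $\theta_n=|q_n\rho-p_n|$. If $G(x)=\{1/x\}$ is the Gauss map, then
$$
\theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1},\qquad
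\theta_{n-1}=\rho\cdot G\rho\cdots G^{n-1}\rho,
$$
and
\begin{equation}\label{cf}
\tfrac12\le q_n\theta_{n-1}\le1,\qquad
a_{n+1}\le \frac{q_{n+1}}{q_n}\le 2a_{n+1},\qquad q_{n+2}\ge2q_n.
\end{equation}
The \textit{irrationality exponent} of $\rho$ is
$$
\iota(\rho)=2+\limsup_{n\to\infty}\frac{\log a_{n+1}}{\log q_n}\in[2,\infty].
$$

\subsection{Dynamical partitions and real bounds}
Let $J_n$ be the closed interval between $0$ and $(-1)^n\theta_n$. For $n\ge1$, the partition $\Pa_n=\Pa_n(\rho)$ of $\T$ consists of two towers of closed arcs with disjoint interiors:
\begin{itemize}
\item the \textit{long atoms} $J_{n-1}+j\rho$, for $0\le j<q_n$;
\item the \textit{short atoms} $J_n+j\rho$, for $0\le j<q_{n-1}$.
\end{itemize}
A short atom of $\Pa_n$ is a long atom of $\Pa_{n+1}$. A long atom $\De=J_{n-1}+j\rho$ is divided by $\Pa_{n+1}$ into its consecutive \textit{long children}
$$
\De^k=J_n+\big(j+q_{n-1}+(k-1)q_n\big)\rho,\qquad 1\le k\le a_{n+1},
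$$
followed by its \textit{short child} $J_{n+1}+j\rho$. Hence all atoms in one tower are subdivided in the same way, up to translation, by every later partition.

A \textit{multicritical circle map} is an orientation preserving $C^3$ homeomorphism $f$ of $\T$ with a finite nonempty set of critical points. Near each critical point $c$ we require that $f(x)=f(c)+\phi(x)|\phi(x)|^{d-1}$, where $d>1$ and $\phi$ is a $C^3$ local diffeomorphism with $\phi(c)=0$. We call $f$ a \textit{$C^4$ cubic critical circle map} if it has only one critical point, $d=3$, and $f$ and $\phi$ are $C^4$.

The rotation number $\rho$ of $f$ is always assumed irrational. Fix a critical point $c$. By Yoccoz's theorem \cite{Yo} there is an orientation preserving homeomorphism $H$ of $\T$ with $f(H(s))=H(s+\rho)$ and $H(0)=c$. The unique invariant probability measure $\mu$ of $f$ is the image of Lebesgue measure under $H$. We record the geometry of $f$ in the probability measure
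$$
w(J)=|H(J)|.
$$

The next theorem contains the real bounds of Herman and \'Swi\k{a}tek, and Yoccoz's lemma on almost parabolic maps. See \cite{FM} for one critical point, and \cite{EF}, \cite{FG} for the general case. The set $\Xi_n$ indexes the so-called critical spots.

\begin{thm}\label{real}
There is $K=K(f)\ge2$ such that the following hold for all $n\ge1$.
\begin{itemize}
\item[(a)] If $\De,\De'$ are adjacent atoms of $\Pa_n$, then $w(\De)<Kw(\De')$.
\item[(b)] There is a set $\Xi_n\subset\{1,\ldots,a_{n+1}\}$ with at most $K$ elements, containing $1$ and $a_{n+1}$, such that for each long atom $\De\in\Pa_n$ and each $k$,
$$
K^{-1}\le\big(1+\dist(k,\Xi_n)\big)^2\,\frac{w(\De^k)}{w(\De)}\le K.
$$
The short child of $\De$ has $w$-measure at least $w(\De)/K$.
\item[(c)] If $c$ is the only critical point, then $\sup Df^j\le K\inf Df^j$ on the arc $f(H(J_{n-1}))$, for $0\le j<q_n$.
\end{itemize}
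\end{thm}

We will increase $K$ finitely many times. By (b), every child $\De'$ of a long atom $\De\in\Pa_n$ satisfies
\begin{equation}\label{child}
\frac1{Ka_{n+1}^2}\le\frac{w(\De')}{w(\De)}\le1-\frac1K.
\end{equation}

We also use the \textit{Koebe principle} \cite[Chapter IV]{MS}. Suppose that $f^k$ is a diffeomorphism on an arc $T\supset M$, that $\sum_{i<k}|f^i(T)|\le3$, and that both components of $f^k(T\setminus M)$ have length at least $\kappa|f^k(M)|$. Then $\sup_MDf^k/\inf_MDf^k$ is bounded in terms of $f$ and $\kappa>0$.

\begin{thm}[\cite{Kh}; see also \cite{FG}]\label{sing}
The measure $\mu$ is singular with respect to Lebesgue measure.
\end{thm}

\subsection{Renormalization and rigidity}\label{ren}
We recall the facts about commuting pairs that we need; see \cite{FM}, \cite{Y1}. An \textit{analytic cubic commuting pair} $\zeta=(\eta,\xi)$ consists of increasing real analytic maps $\eta$ on $[-1,0]$ and $\xi$ on $[0,\eta(0)]$, normalized by $\xi(0)=-1$. Their extensions commute near $0$, and each has a single critical point, which is cubic and located at $0$.

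A pair with irrational rotation number $\rho$ is conjugate to the pair of translations $(s\mapsto s+\rho,\ s\mapsto s-1)$, by a unique increasing homeomorphism
$$
h_\zeta:[-1,\rho]\longrightarrow[-1,\eta(0)],\qquad h_\zeta(0)=0.
$$
Its \textit{renormalization} $\mathcal R\zeta$ is the pair formed by $\eta^{a_1}\circ\xi$ on $[0,\eta(0)]$ and $\eta$ on $[\eta^{a_1}(-1),0]$, rescaled by $y\mapsto-y/\eta(0)$. It has rotation number $G\rho$, and
\begin{equation}\label{hren}
h_{\mathcal R\zeta}(s)=-\frac{h_\zeta(-\rho s)}{h_\zeta(\rho)},\qquad s\in[-1,G\rho].
\end{equation}
Gluing the ends of the interval $h_\zeta([\rho-1,\rho])$ by means of $\xi$ produces an analytic circle. On this circle the maps $\eta$ and $\eta\circ\xi$ define an analytic cubic critical circle map with rotation number $\rho$, called the \textit{glued map} of $\zeta$.

Let $\Omega=\N^\Z$, where $\N=\{1,2,\ldots\}$, and let $\sg$ be the left shift. Put $\rho(\om)=[\om_1,\om_2,\ldots]$. Then $\rho(\sg\om)=G\rho(\om)$, and $(\Omega,\sg)$ is the natural extension of the Gauss map.

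\begin{thm}[Yampolsky \cite{Y1}, \cite{Y2}]\label{horse}
There is a family of analytic cubic commuting pairs $\zeta_\om$, depending continuously on $\om\in\Omega$, such that $\zeta_\om$ has rotation number $\rho(\om)$ and $\mathcal R\zeta_\om=\zeta_{\sg\om}$.
\end{thm}

\begin{thm}[Guarino, Martens, de Melo \cite{GMM}]\label{rigid}
Two $C^4$ cubic critical circle maps with the same irrational rotation number are conjugate by a $C^1$ diffeomorphism which matches their critical points.
\end{thm}

\section{Pointwise Dimensions for Arbitrary Rotation Numbers}\label{all}

In this section $f$ is any multicritical circle map. Norms and conditional expectations refer to Lebesgue measure, and $C$ denotes constants depending only on $f$. For $s$ outside a countable set, let $\De_n(s)$ be the atom of $\Pa_n$ containing $s$. Define
$$
S_n(s)=-\log w(\De_n(s)),\qquad
\chi_n=\int_\T S_n\,ds=-\sum_{\De\in\Pa_n}\mu(H(\De))\log|H(\De)|.
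$$
We first prove a law of large numbers for $S_n$.

\begin{lem}\label{runs}
After increasing $K$, the indices $j$ of each tower $\{B+j\rho\}$ of each $\Pa_n$ can be cut into at most $K$ runs of consecutive integers, so that
$$
\frac{w(J+j\rho)}{w(B+j\rho)}\le K\,\frac{w(J+j'\rho)}{w(B+j'\rho)}
$$
for all arcs $J\subset B$ and all $j,j'$ in the same run.
\end{lem}

\begin{proof}
The short tower of $\Pa_n$ is an initial part of the long tower of $\Pa_{n+1}$. So we may assume that $B=J_{n-1}$. For finitely many $n$ we may use runs of length one, so we may also assume that $3\theta_{n-1}<1$.

Let $B^*$ be the open arc concentric with $B$ and three times as long. The arcs $T_j=H(B^*+j\rho)$, $0\le j<q_n$, cover each point at most three times. Cut the sequence of indices after every $j$ for which $T_j$ contains a critical point. The number of cuts is at most three times the number of critical points.

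If $j<j'$ lie in one run, then $f^{j'-j}:T_j\to T_{j'}$ is a diffeomorphism. The arc $B^*+j'\rho$ contains the interiors of both atoms adjacent to $B+j'\rho$. By Theorem \ref{real}(a) and the Koebe principle, $f^{j'-j}$ has bounded distortion on $H(B+j\rho)$.
\end{proof}

\begin{lem}\label{incr}
The functions $Y_n=S_{n+1}-S_n-2\log a_{n+1}$ satisfy $\|Y_n\|_4\le C$. Moreover,
\begin{equation}\label{chi}
\chi_n\ge\log q_n,\qquad|\chi_n-2\log q_n|\le Cn.
\end{equation}
\end{lem}

\begin{proof}
Write $a=a_{n+1}$. The union of the $k$-th long children has measure $q_n\theta_n\le1/a$. On this union, Theorem \ref{real}(b) gives
$$
|Y_n|\le\log K+2\log\frac a{1+\dist(k,\Xi_n)}.
$$
The points lying in no long child form a set of measure
\begin{equation}\label{rest}
q_n\theta_{n+1}+q_{n-1}\theta_n\le2/a,
\end{equation}
on which $|Y_n|\le\log K+2\log a$. Each value of $\dist(k,\Xi_n)$ occurs at most $2K$ times, and both $a^{-1}\sum_{j\le a}\log^4(a/j)$ and $a^{-1}\log^4a$ are bounded. Hence $\|Y_n\|_4\le C$.

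Summing the integrals of the $Y_n$ and using \eqref{cf} gives the second inequality in \eqref{chi}. Since $w$ is a probability measure, Jensen's inequality gives
$$
\chi_n\ge-\sum_{\De\in\Pa_n}|\De|\log|\De|\ge-\log\theta_{n-1}\ge\log q_n.\qedhere
$$
\end{proof}

By the Borel--Cantelli lemma, $Y_n(s)=o(n)$ for Lebesgue-a.e.\ $s$.

\begin{prop}\label{lln}
For Lebesgue-a.e.\ $s$ we have $S_n(s)=\chi_n+o(n)$.
\end{prop}

\begin{proof}
We start with a classical estimate. If $\De$ is an arc of length $\theta_i$, $i\ge0$, then for all $N$ and a.e.\ $s$,
\begin{equation}\label{brs}
\Big|\sum_{j<N}\mathbf 1_\De(s+j\rho)-N|\De|\Big|\le4.
\end{equation}
Indeed, let $\psi(s)=\{s\}-\frac12$ and $\psi_i(s)=\sum_{j<q_i}\psi(s+j\rho)$. Up to sign and translation, $\mathbf 1_\De-|\De|$ is equal a.e.\ to
$$
\psi(s+q_i\rho)-\psi(s)=\psi_i(s+\rho)-\psi_i(s),
$$
and $|\psi_i|\le2$ by the Denjoy--Koksma inequality.

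Let $R$ be the union of the atoms $B+j\rho\in\Pa_n$ in one run, and let $1\le k\le n$. Integrating \eqref{brs} over the first atom of the run gives
$$
\big||R\cap\De|-|R||\De|\big|\le4|B|\le4/q_n\qquad\text{for }\De\in\Pa_k.
$$
There are at most $2q_k$ such atoms. So the function $g_R=E(\mathbf 1_R|\Pa_k)-|R|$ satisfies $\|g_R\|_2^2\le\|g_R\|_1\le8q_k/q_n$. Also $\|g_R\|_2^2\le|R|$. Therefore
\begin{equation}\label{mix}
\|g_R\|_2\le|R|^{1/4}(8q_k/q_n)^{1/4}.
\end{equation}

Now fix $m\ge1$. Write $\De_n(s)=B+j\rho$ and $\De_{n+m}(s)=J+j\rho$, and let $j_0$ be the first index of the run containing $j$. Define
$$
X_n(s)=-\log\frac{w(J+j_0\rho)}{w(B+j_0\rho)},\qquad\bar X_n=X_n-\int X_n\,ds.
$$
The function $X_n$ is $\Pa_{n+m}$-measurable. By Lemma \ref{runs},
\begin{equation}\label{block}
|S_{n+m}-S_n-X_n|\le\log K.
\end{equation}
Hence $\|\bar X_n\|_4\le Cm$ by Lemma \ref{incr}.

On the atoms of one run, the restrictions of $X_n$ are translates of each other. So $E(\bar X_n|\Pa_n)=\sum_Rx_R\mathbf 1_R$, where the sum has at most $2K$ terms. Here $\sum_Rx_R|R|=0$, and $|x_R|\le Cm|R|^{-1/4}$ by H\"older's inequality. By \eqref{mix},
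$$
\|E(\bar X_n|\Pa_k)\|_2=\Big\|\sum_Rx_Rg_R\Big\|_2\le Cm\,(q_k/q_n)^{1/4}.
$$
Together with \eqref{cf}, this shows that the covariances of $\bar X_m,\bar X_{2m},\ldots$ decay exponentially. The sum of the first $N$ terms thus has variance $O(N)$, and so it is $o(N)$ a.e.\ along the squares $N=j^2$. The sum of the absolute values of the terms between $j^2$ and $(j+1)^2$ has $L^2$ norm $O(j)$, so it is $o(j^2)$ a.e. Hence $\sum_{i\le N}\bar X_{im}=o(N)$ a.e.

Using \eqref{block} and $Y_n=o(n)$, we obtain
$$
\limsup_{n\to\infty}\frac{|S_n-\chi_n|}n\le\frac{2\log K}m\qquad\text{a.e.}
$$
Since $m$ is arbitrary, the proposition follows.
\end{proof}

\begin{thm}\label{general}
Let $f$ be a multicritical circle map with irrational rotation number, and let $\mu$ be its invariant measure. Then for $\mu$-a.e.\ $x$,
$$
\underline d_\mu(x)=\HD(\mu)=\liminf_{n\to\infty}\frac{\log q_n}{\chi_n+\log a_{n+1}},
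$$
$$
\overline d_\mu(x)=\PD(\mu)=\limsup_{n\to\infty}\frac{\log q_n}{\chi_n}.
$$
\end{thm}

\begin{proof}
Write $a=a_{n+1}$. For a.e.\ $s$, the following hold for all large $n$:
\begin{itemize}
\item[(i)] $|\De_{n+1}(s)|\ge\theta_n/n^2$;
\item[(ii)] if $a\ge n^3$, then $\De_n(s)$ is long, and $\De_{n+1}(s)$ is its $k$-th long child for some $k$ with $\dist(k,\Xi_n)\ge a/n^2$.
\end{itemize}
Indeed, (i) can fail only on the short atoms of $\Pa_{n+1}$, and only when their total measure $q_n\theta_{n+1}$ is less than $1/n^2$. By \eqref{rest}, (ii) fails on a set of measure at most $C/n^2$.

Fix such an $s$, for which also $S_n(s)=\chi_n+o(n)$ and $Y_n(s)=o(n)$. Put $x=H(s)$, $w_n=w(\De_n(s))$, and
$$
M_n(r)=\theta_{n-1}\min\{1,\ ar/w_n\}.
$$
We claim that for large $n$ and $w_{n+1}\le r\le w_n$,
\begin{equation}\label{balls}
\mu(B(x,r/K))\le Cn^5M_n(r),\qquad\mu(B(x,r))\ge\frac{M_n(r)}{Cn^5}.
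\end{equation}
By Theorem \ref{real}(a) we always have $\mu(B(x,r/K))\le3\theta_{n-1}$. By \eqref{child} we have $r\ge w_n/(Ka^2)$. Also $B(x,r)$ contains $H(\De_{n+1}(s))$.

If $a<n^3$, then $\theta_{n-1}/(Kn^3)\le M_n(r)\le\theta_{n-1}$, and (i) gives $\mu(B(x,r))\ge\theta_{n-1}/(2n^5)$. This proves \eqref{balls} in this case.

Suppose that $a\ge n^3$. By (ii), the point $s$ lies between the first and the last long child of $\De_n(s)$, and each of these has $w$-measure at least $w_n/K$. So $B(x,r/K)$ is covered by the images of the long children. Each image has length at least $w_n/(Ka^2)$ and $\mu$-measure $\theta_n$. Thus
$$
\mu(B(x,r/K))\le\Big(2+\frac{2ra^2}{w_n}\Big)\theta_n\le C\theta_{n-1}\frac{ar}{w_n},
$$
which proves the upper bound. On the other hand, the long children with index $k'$, where $|k'-k|\le a/(2n^2)$, have $w$-measure at most $4Kn^4w_n/a^2$. Hence $B(x,r)$ contains the images of at least
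$$
\max\Big\{1,\ \Big\lfloor\min\Big\{\frac a{2n^2},\ \frac{ra^2}{4Kn^4w_n}\Big\}\Big\rfloor\Big\}
$$
long children. Since $a\theta_n\ge\theta_{n-1}/2$, the lower bound follows.

By \eqref{cf} and \eqref{chi}, $\chi_n$ grows at least linearly. So \eqref{balls} shows that $\underline d_\mu(x)$ and $\overline d_\mu(x)$ are the lower and upper limits of $\log M_n(r)/\log r$, as $n\to\infty$ with $r\in[w_{n+1},w_n]$.

Put $\ell_n=\log a_{n+1}$ and $-\log r=S_n(s)+v$. Then $v$ ranges over $[0,2\ell_n+Y_n(s)]$, and uniformly in $v$,
$$
\frac{\log M_n(r)}{\log r}=g_n(v)+o(1),\qquad
g_n(v):=\frac{\log q_n+\max\{0,v-\ell_n\}}{\chi_n+v}.
$$
On $[0,\infty)$ the function $g_n$ takes values in $[0,1]$ and has Lipschitz constant at most $1/\chi_n$. We may therefore replace the range of $v$ by $[0,2\ell_n]$. Now $g_n$ decreases on $[0,\ell_n]$ and increases on $[\ell_n,2\ell_n]$. Its minimum is $\log q_n/(\chi_n+\ell_n)$. By \eqref{cf} and Lemma \ref{incr}, its values at the endpoints are
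$$
g_n(0)=\frac{\log q_n}{\chi_n},\qquad g_n(2\ell_n)=\frac{\log q_{n+1}}{\chi_{n+1}}+o(1).
$$
This proves both formulas.
\end{proof}

\begin{cor}\label{criterion}
In the setting of Theorem \ref{general}, let $\tau=\iota(\rho)-2$.
\begin{itemize}
\item[(a)] There is $C=C(f)$ such that $\frac1{C+\tau}\le\HD(\mu)\le\frac1{1+\tau}$ and $\PD(\mu)\ge\frac1C$.
\item[(b)] The measure $\mu$ is exact dimensional if and only if $\iota(\rho)=2$ and the sequence $\chi_n/\log q_n$ converges.
\end{itemize}
\end{cor}

\begin{proof}
By \eqref{cf} and \eqref{chi}, we have $1\le\chi_n/\log q_n\le C$ for $n\ge2$. This gives (a). If $\HD(\mu)=\PD(\mu)$, then both sequences in Theorem \ref{general} converge to this positive number. Hence $\log a_{n+1}=o(\chi_n)=o(\log q_n)$. The converse in (b) is immediate.
\end{proof}

From Theorem \ref{general} and \eqref{chi} we also get the following.

\begin{cor}\label{super}
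Let $f$ be a multicritical circle map whose rotation number satisfies $\frac1n\log q_n\to\infty$. Then
$$
\HD(\mu)=\frac1{\iota(\rho)},\qquad\PD(\mu)=\frac12,
$$
whatever the number and the orders of the critical points.
\end{cor}

\section{Scaling Ratios over the Natural Extension of the Gauss Map}\label{natext}

From now on $f$ is a $C^4$ cubic critical circle map. It is convenient to start the towers at the critical value, so \textit{we replace $H$ by $f\circ H$}. The new $H$ still conjugates the rotation to $f$ and sends Lebesgue measure to $\mu$. We again put $w(J)=|H(J)|$. The symbol $\asymp$ means equality up to a factor bounded away from $0$ and $\infty$, uniformly in the levels and intervals involved.

\begin{lem}\label{value}
Parts (a) and (b) of Theorem \ref{real}, and hence \eqref{child}, hold for the new measure $w$, with a larger $K$. Moreover, for $n\ge1$, $0\le j<q_n$ and arcs $J\subset J_{n-1}$,
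\begin{equation}\label{bd}
\frac{w(J+j\rho)}{w(J_{n-1}+j\rho)}\asymp\frac{w(J)}{w(J_{n-1})}.
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{bd} follows from Theorem \ref{real}(c). We have $Df(x)\asymp\dist(x,c)^2$, which is a doubling weight. So $f$ takes adjacent arcs of comparable lengths to arcs of comparable lengths, and (a) is preserved.

Let $I$ be the image of $J_{n-1}$ under the old conjugacy. Then $|f(I)|\asymp|I|^3$. The short child of $I$ has $c$ as an endpoint and has length $\asymp|I|$, so its image also has length $\asymp|I|^3$. On the rest of $I$ we have $Df\asymp|I|^2$. This gives (b) for the atom $J_{n-1}$, and \eqref{bd} extends it to all long atoms.
\end{proof}

Cutting the circle at $0$, we regard each $\Pa_m(\rho)$ also as a partition of $J_{-1}=[-1,0]$. We set $\Pa_0(\rho)=\{[-1,0]\}$. For a long atom $\De=J_{n-1}+j\rho$ of $\Pa_n(\rho)$, define
$$
A_\De:[-1,0]\longrightarrow\De,\qquad A_\De(s)=(-1)^n\theta_{n-1}s+j\rho.
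$$
The subdivision rule shows, by induction on $m$, that $A_\De$ carries the atoms of $\Pa_m(G^n\rho)$ onto the atoms of $\Pa_{n+m}(\rho)$ contained in $\De$.

For $\om\in\Omega$ let $h_\om=h_{\zeta_\om}$, with $\zeta_\om$ as in Theorem \ref{horse}. Define a measure $w_\om$ on $[-1,\rho(\om)]$ by
$$
w_\om([s,s'])=h_\om(s')^3-h_\om(s)^3.
$$
Its restriction to $[-1,0]$ is a probability measure. The values of $h_\om$ at the endpoints of atoms belong to the orbit of $0$ under $\zeta_\om$. Hence the $w_\om$-measures of the atoms of $\Pa_m(\rho(\om))$ are Borel functions of $\om$. Iterating \eqref{hren} gives
\begin{equation}\label{scale}
w_{\sg^n\om}(J)=\frac{w_\om\big((-1)^n\theta_{n-1}J\big)}{w_\om(J_{n-1})},\qquad J\subset[-1,0].
\end{equation}

\begin{prop}\label{model}
Let $\om\in\Omega$, and let $f$ be a $C^4$ cubic critical circle map with rotation number $\rho=\rho(\om)$. There is $K=K(f,\om)$ such that
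$$
K^{-1}w_{\sg^n\om}(J)\le\frac{w(A_\De J)}{w(\De)}\le K\,w_{\sg^n\om}(J)
$$
for all $n\ge1$, all long atoms $\De\in\Pa_n$, and all intervals $J\subset[-1,0]$.
\end{prop}

\begin{proof}
By Theorem \ref{rigid}, the glued map of $\zeta_\om$ is $C^1$ conjugate to $f$. Compose this conjugacy with the gluing projection. We obtain a $C^1$ map $\Phi:h_\om([\rho-1,\rho])\to\T$ with positive derivative, such that $\Phi^{-1}(c)=\{0\}$ and $f\circ\Phi\circ h_\om=H$. Then $D(f\circ\Phi)(y)\asymp y^2$. So for every interval $J'\subset[\rho-1,\rho]$,
$$
w(J')=\int_{h_\om(J')}D(f\circ\Phi)(y)\,dy\asymp w_\om(J').
$$
The interval $[\rho-1,\rho]$ contains $J_{n-1}$ for all $n\ge1$. Thus \eqref{scale} gives the assertion for $\De=J_{n-1}$, and \eqref{bd} gives it for the other long atoms.
\end{proof}

For every $\om$ there is at least one such $f$, namely the glued map itself. We take $K$ to be an integer which works in both Lemma \ref{value} and Proposition \ref{model}.

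\section{Thermodynamic Formalism for Typical Rotation Numbers}\label{thermo}

Let $\lambda$ be an ergodic $G$-invariant probability measure on the irrationals of $(0,1)$, such that
$$
L:=-\int\log x\,d\lambda(x)<\infty.
$$
Thus $2L>0$ is its Lyapunov exponent. Let $\PP$ be the ergodic $\sg$-invariant measure on $\Omega$ which projects to $\lambda$, and let $\EE$ denote integration with respect to $\PP$. Then $\EE\log\om_1<\infty$. By Birkhoff's theorem, for $\PP$-a.e.\ $\om$ the number $\rho(\om)$ satisfies
\begin{equation}\label{typ}
-\log\theta_n=nL+o(n),\qquad\log\om_n=o(n),\qquad\sum_{i=1}^n\log\om_i=O(n).
\end{equation}

\subsection{Gibbs measures and the pressure function}
Let $f$ and $\om$ be as in Proposition \ref{model}. For $t\in\R$ define
$$
Z_n(t)=\sum_{\De\in\Pa_n}w(\De)^t,\qquad z_m(\om,t)=\sum_{J\in\Pa_m(\rho(\om))}w_\om(J)^t,
$$
where the second sum is over the partition of $[-1,0]$. In this section the constants $C$, and those implied by $\asymp$, may depend on $f$, $\om$ and $t$. We put $b=1+2|t|$.

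Let $\Sigma$ be the compact space of nested sequences $(\De_n)_{n\ge1}$ with $\De_n\in\Pa_n$. We identify an atom with the corresponding cylinder of $\Sigma$, and we regard $S_n=-\log w(\De_n)$ as a function on $\Sigma$. The map $\pi:\Sigma\to\T$ which sends $(\De_n)$ to the point $H(\bigcap_n\De_n)$ is continuous and onto.

\begin{lem}\label{gibbs}
For every $t\in\R$ there are a constant $C$ and a probability measure $\nu_t$ on $\Sigma$ such that, with $\Gamma_n=C\om_{n+1}^b$, we have
\begin{equation}\label{almost}
\Gamma_n^{-1}\le\frac{Z_{n+m}(t)}{Z_n(t)\,z_m(\sg^n\om,t)}\le\Gamma_n\qquad(n\ge1,\ m\ge2),
\end{equation}
and
\begin{equation}\label{gb}
\frac{\nu_t(\De)}{w(\De)^t}\le\Gamma_n\frac{\nu_t(\De')}{w(\De')^t}\qquad(n\ge1,\ \De,\De'\in\Pa_n).
\end{equation}
In particular, $\nu_t(\De)$ is within a factor $\Gamma_n$ of $w(\De)^t/Z_n(t)$.
\end{lem}

\begin{proof}
Fix $N$, and put $y_n=z_{N-n}(\sg^n\om,t)$ for $1\le n\le N$. For $\De\in\Pa_n$ let
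$$
Z_N(\De)=\sum_{\De'\in\Pa_N,\ \De'\subset\De}\Big(\frac{w(\De')}{w(\De)}\Big)^t.
$$
By Proposition \ref{model}, $Z_N(\De)\asymp y_n$ if $\De$ is long, and $Z_N(\De)\asymp y_{n+1}$ if $\De$ is short and $n<N$.

Keeping only the first child of a long atom gives $y_{n+1}\le Cy_n$ for $n<N$. Summing over all children and using \eqref{child} gives, for $n\le N-2$,
$$
y_n\le C\om_{n+1}^by_{n+1}+Cy_{n+2}\le C'\om_{n+1}^by_{n+1}.
$$
So for $n\le N-2$, the number $y_n$ and all the numbers $Z_N(\De)$, $\De\in\Pa_n$, lie within a factor $C\om_{n+1}^b$ of each other. Since $Z_N(t)=\sum_{\De\in\Pa_n}w(\De)^tZ_N(\De)$, this proves \eqref{almost}.

By a diagonal argument, there is a sequence of $N$ along which the mass $w(\De)^tZ_N(\De)/Z_N(t)$ converges for every atom $\De$. The limits are consistent, so they define a probability measure $\nu_t$ on $\Sigma$. It satisfies \eqref{gb}.
\end{proof}

\begin{prop}\label{pressure}
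There is a convex nonincreasing function $P:\R\to\R$, depending only on $\lambda$, with the following property. For $\PP$-a.e.\ $\om$, for every $C^4$ cubic critical circle map with rotation number $\rho(\om)$, and for all $t\in\R$,
$$
\lim_{n\to\infty}\frac1n\log Z_n(t)=\lim_{m\to\infty}\frac1m\log z_m(\om,t)=P(t).
$$
Moreover $P(0)=L$ and $P(1)=0$.
\end{prop}

\begin{proof}
Fix $t$. By \eqref{child},
\begin{equation}\label{step}
|\log Z_{n+1}(t)-\log Z_n(t)|\le C(1+\log\om_{n+1}).
\end{equation}
Together with \eqref{almost}, this gives for $m\ge2$ and $n\ge1$,
$$
|\log z_m(\sg^n\om,t)|\le C\sum_{i=1}^m(1+\log\om_{n+i}).
$$
So the Birkhoff averages of $|\log z_m(\cdot,t)|$ are a.e.\ bounded. By ergodicity this function is integrable.

Let $\om$ satisfy \eqref{typ}, and be Birkhoff generic for all the functions $\log z_m(\cdot,t)$. Take logarithms in \eqref{almost} and sum over $n=1,\ldots,N$. By \eqref{step},
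$$
\sum_{n=1}^N\big(\log Z_{n+m}(t)-\log Z_n(t)\big)=m\log Z_N(t)+o(N).
$$
Hence
$$
\limsup_{N\to\infty}\Big|\frac1N\log Z_N(t)-\frac1m\EE\log z_m(\cdot,t)\Big|\le\frac Cm,
$$
with $C$ independent of $m$. It follows that the sequences $\frac1N\log Z_N(t)$ and $\frac1m\EE\log z_m(\cdot,t)$ converge to the same finite limit $P(t)$. The second sequence depends only on $\lambda$, and the conditions imposed on $\om$ do not involve $f$.

By \eqref{almost} with $n=1$ we also have $\frac1m\log z_m(\sg\om,t)\to P(t)$, and $\PP$ is $\sg$-invariant. All these functions of $t$ are convex and nonincreasing, so convergence for rational $t$ implies convergence for all $t$. Finally, $Z_n(0)=q_n+q_{n-1}$ and $Z_n(1)=1$.
\end{proof}

The next proposition is the main step. Its proof uses that, under $\nu_t$, the conditional laws of the next $m$ levels have a common part for all atoms of a given level, and that the average mass of this part does not tend to $0$ with $m$.

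\begin{prop}\label{diff}
The function $P$ is differentiable on $\R$.
\end{prop}

\begin{proof}
Fix $t$, and put $u_-=-P'(t+)$ and $u_+=-P'(t-)$. Then $0\le u_-\le u_+$. We will use countably many integrable functions on $\Omega$, indexed by integers $K,C_0,m$ and positive rationals $\ve,s$. Fix $\om$ which is Birkhoff generic for all of them, and which satisfies \eqref{typ} and Proposition \ref{pressure}. Fix a map $f$ with rotation number $\rho(\om)$, and write $\nu=\nu_t$.

\medskip\noindent\textit{Step 1: reference laws.}
For $\om'\in\Omega$, let $Q_m^{\om'}$ be the probability on $\Pa_m(\rho(\om'))$ with weights $w_{\om'}(J)^t/z_m(\om',t)$. Let $X(J)=-\log w_{\om'}(J)$. Given $\ve>0$, put
$$
\delta_m(\om')=Q_m^{\om'}\big(X/m\notin[u_--\ve,\ u_++\ve]\big).
$$
The integral of $e^{\pm sX}$ against $Q_m^{\om'}$ is $z_m(\om',t\mp s)/z_m(\om',t)$. So Markov's inequality with small $s>0$, and Proposition \ref{pressure}, show that $\delta_m\to0$ a.e.

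\medskip\noindent\textit{Step 2: conditional laws.}
Let $m\ge2$, $\De\in\Pa_n$ and $V=S_{n+m}-S_n$. Define
$$
\Lambda(\om')=\frac1m\sum_{i=1}^m\log\big(K(\om_i')^2\big),\qquad
\gamma(\om')=C_0^{-1}(\om'_1\om'_2\om'_{m+1})^{-b}.
$$
By \eqref{child}, $0\le V\le m\Lambda(\sg^n\om)$. Consider the law $\nu(\cdot|\De)$ on the atoms of $\Pa_{n+m}$ contained in $\De$. If $C_0$ is large enough, independently of $m$, $n$ and $\De$, then the following hold.
\begin{itemize}
\item[(i)] If $\De$ is long, then under the identification $A_\De$ this law is at most $\gamma(\sg^n\om)^{-1}Q_m^{\sg^n\om}$, and $|V-X|\le\log K$. If $\De$ is short, the same holds with $Q_{m-1}^{\sg^{n+1}\om}$.
\item[(ii)] Let $\De'\in\Pa_{n+1}$ be the first child of $\De$ if $\De$ is long, and $\De$ itself if $\De$ is short. Then $\nu(\cdot|\De)$ is at least $\gamma(\sg^n\om)$ times the image of $Q_{m-1}^{\sg^{n+1}\om}$ under $A_{\De'}$. On $\De'$ we have $|V-X|\le2\log K$.
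\end{itemize}
Indeed, (i) follows from \eqref{gb} at level $n+m$ and Proposition \ref{model}. The same two facts show that $\nu(\cdot|\De')$ is at least $C^{-1}\om_{n+m+1}^{-b}$ times the image of $Q_{m-1}^{\sg^{n+1}\om}$. Since $w(\De')\ge w(\De)/K$, formula \eqref{gb} at level $n+1$ and \eqref{child} give
$$
\nu(\De'|\De)\ge C^{-1}(\om_{n+1}\om_{n+2})^{-b}.
$$
This proves (ii).

\medskip\noindent\textit{Step 3: conditional means.}
Let $\varphi(y)$ be the point of $[u_-,u_+]$ nearest to $y/m$. Define functions on $\Omega$ by
$$
\bar x(\om')=\int\varphi(X)\,dQ_{m-1}^{\sg\om'},\qquad
e_m=(\Lambda+u_+)\min\Big\{1,\ \frac{\delta_m+\delta_{m-1}\circ\sg}{\gamma}\Big\},
$$
$$
U^\pm=\gamma\bar x+(1-\gamma)u_\pm\pm(3\ve+e_m).
$$
Let $m$ be large in terms of $\ve$, $K$ and $u_+$, and evaluate these functions at $\sg^n\om$. By (ii),
$$
\gamma\bar x+(1-\gamma)u_--\ve\le E_\nu(\varphi(V)|\De)\le\gamma\bar x+(1-\gamma)u_++\ve.
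$$
By (i), the conditional mean of $|V/m-\varphi(V)|$ on $\De$ is at most $2\ve+e_m$. Therefore, for all $n\ge1$ and all $\De\in\Pa_n$,
\begin{equation}\label{means}
mU^-(\sg^n\om)\le E_\nu(V|\De)\le mU^+(\sg^n\om).
\end{equation}

As $m\to\infty$, the functions $\Lambda$ converge in $L^1(\PP)$, so they are uniformly integrable. The functions $1/\gamma$ are tight. By Step 1 it follows that $\EE e_m\to0$. Also, by Jensen's inequality,
$$
\EE\gamma\ge\gamma_0:=C_0^{-1}\exp(-3b\,\EE\log\om_1)>0.
$$

\medskip\noindent\textit{Step 4: conclusion.}
For $y\ge0$ we have $e^y\le1+ye^y$ and $e^{-y}\le1-ye^{-y}$. So for $s>0$, formula \eqref{means} gives
$$
\log E_\nu(e^{\pm sV}|\De)\le\pm sm\,\Psi_s^\pm(\sg^n\om),
$$
where
$$
\Psi_s^+=\min\{\Lambda,\ U^+e^{sm\Lambda}\},\qquad\Psi_s^-=U^-e^{-sm\Lambda}.
$$
Conditioning successively, we obtain for $1\le j\le m$,
$$
\log\int e^{\pm sS_{j+Nm}}\,d\nu\le O(1)\pm sm\sum_{i=0}^{N-1}\Psi_s^\pm(\sg^{j+im}\om).
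$$
By Lemma \ref{gibbs} and Proposition \ref{pressure}, the left side equals
$$
Nm\big(P(t\mp s)-P(t)\big)+o(N).
$$
Sum over $j$, divide by $Nm^2$, and let $N\to\infty$. Using the convexity of $P$ for the first inequality, we get
$$
\pm su_\pm\le P(t\mp s)-P(t)\le\pm s\,\EE\Psi_s^\pm.
$$
Divide by $s$ and let $s\to0$. Dominated convergence gives $u_+\le\EE U^+$ and $u_-\ge\EE U^-$. Subtracting,
$$
u_+-u_-\le(1-\gamma_0)(u_+-u_-)+6\ve+2\EE e_m.
$$
The number $\gamma_0$ depends neither on $m$ nor on $\ve$. Letting $m\to\infty$ and then $\ve\to0$, we conclude that $u_+=u_-$.
\end{proof}

\begin{lem}\label{strict}
We have $P(1/2)<L/2$.
\end{lem}

\begin{proof}
Put
$$
W_n=\sum_{\De\in\Pa_n}\sqrt{|\De|\,w(\De)},\qquad
\beta_m(\om)=\sum_{J\in\Pa_m(\rho(\om))}\sqrt{|J|\,w_\om(J)}\le1.
$$
By Theorem \ref{sing}, $w$ is singular. By Proposition \ref{model}, $w_{\sg\om}$ is then singular on $[-1,0]$, for every $\om$. Since $\sg$ is onto and the partitions generate, $\beta_m\to0$ everywhere on $\Omega$. So $\beta_m^*=\max\{\beta_m,\ \beta_{m-1}\circ\sg\}$ satisfies $\EE\log\beta_m^*\to-\infty$, by Fatou's lemma.

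Fix a typical $\om$ and a map $f$ with rotation number $\rho(\om)$. By \eqref{typ}, $\frac1n\log W_n\to P(1/2)-L/2$. By Proposition \ref{model},
$$
W_{n+m}\le\sqrt K\,W_n\,\beta_m^*(\sg^n\om).
$$
Taking logarithms and averaging over $n$ gives
$$
m\big(P(1/2)-L/2\big)\le\tfrac12\log K+\EE\log\beta_m^*.
$$
The right side is negative for large $m$.
\end{proof}

\subsection{Exact dimensionality and the multifractal spectrum}
Call $\rho$ \textit{$\lambda$-typical} if $\rho=\rho(\om)$ for some $\om$ which satisfies \eqref{typ} and Proposition \ref{pressure}. Then $\lambda$-a.e.\ $\rho$ is $\lambda$-typical.

Let $f$ have such a rotation number. Of two consecutive terms of a sequence in $\Sigma$, at least one is long. So \eqref{child} and \eqref{typ} give, uniformly on $\Sigma$ and for large $n$,
\begin{equation}\label{linear}
C^{-1}n\le S_n\le Cn,\qquad S_{n+1}-S_n=o(n).
\end{equation}
In particular $-P'$ is bounded away from $0$ and $\infty$. If $x=\pi((\De_n))$, then Lemma \ref{value} gives
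$$
\mu\big(B(x,w(\De_n))\big)\ge\theta_n,\qquad\mu\big(B(x,w(\De_n)/K)\big)\le3\theta_{n-1}.
$$
Together with \eqref{typ} and \eqref{linear}, this shows that for \textit{every} sequence in $\Sigma$,
\begin{equation}\label{local}
\underline d_\mu(x)=\liminf_{n\to\infty}\frac{nL}{S_n},\qquad
\overline d_\mu(x)=\limsup_{n\to\infty}\frac{nL}{S_n}.
\end{equation}

\begin{thm}\label{exact}
Let $\lambda$ be an ergodic invariant probability measure of the Gauss map with finite Lyapunov exponent $2L$. The numbers
$$
D=-\frac L{P'(0)},\qquad D^*=-\frac L{P'(1)}
$$
depend only on $\lambda$, and satisfy $0<D<1<D^*<\infty$. For every $\lambda$-typical $\rho$ and every $C^4$ cubic critical circle map with rotation number $\rho$, the following hold.
\begin{itemize}
\item[(a)] The invariant measure $\mu$ is exact dimensional, and $d_\mu(x)=D$ for $\mu$-a.e.\ $x$.
\item[(b)] For Lebesgue-a.e.\ $x$ the limit $d_\mu(x)$ exists and equals $D^*$.
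\end{itemize}
\end{thm}

\begin{proof}
Let $\nu$ be a probability measure on $\Sigma$ with $\nu(\De)\le e^{o(n)}w(\De)^t/Z_n(t)$, uniformly in $\De\in\Pa_n$. For $s\in\R$ we then have
$$
\int e^{-sS_n}\,d\nu\le\exp\big(n(P(t+s)-P(t))+o(n)\big).
$$
Take $s$ small, of either sign, and use Proposition \ref{diff}. Markov's inequality shows that $\nu(|S_n/n+P'(t)|>\ve)$ decays exponentially for each $\ve>0$. Hence
\begin{equation}\label{conc}
S_n/n\longrightarrow-P'(t)\qquad\nu\text{-a.e.}
\end{equation}

The measure given by $\nu(\De)=|\De|$ satisfies the hypothesis with $t=0$, and its image under $\pi$ is $\mu$. The measure given by $\nu(\De)=w(\De)$ satisfies it with $t=1$, and its image is Lebesgue measure. So (a) and (b) follow from \eqref{local} and \eqref{conc}. Finally, convexity and Lemma \ref{strict} give
$$
-P'(0)\ge2\big(L-P(1/2)\big)>L,\qquad-P'(1)\le2P(1/2)<L.\qedhere
$$
\end{proof}

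As $P$ is convex and differentiable, $P'$ is continuous. So
$$
\mathcal A=\{-L/P'(t):t\in\R\}
$$
is an interval. It depends only on $\lambda$ and contains $[D,D^*]$.

\begin{thm}\label{multi}
In the setting of Theorem \ref{exact}, let $F_\alpha=\{x\in\T:d_\mu(x)=\alpha\}$. If $\alpha\in\mathcal A$, then the Hausdorff and packing dimensions of $F_\alpha$ are
$$
\HD(F_\alpha)=\PD(F_\alpha)=\min_{t\in\R}\Big(t+\frac{\alpha P(t)}L\Big).
$$
If $\alpha$ is not in the closure of $\mathcal A$, then $F_\alpha$ is empty.
\end{thm}

\begin{proof}
By \eqref{linear} and \eqref{local} we may assume that $0<\alpha<\infty$. Put $u=L/\alpha$. Then $F_\alpha$ is the image under $\pi$ of the set where $S_n/n\to u$.

If this set is nonempty, then $Z_n(t)\ge e^{-tS_n}$ gives $P(t)\ge-tu$ for all $t$. Letting $t\to\pm\infty$, we see that $u$ lies in the closure of the range of $-P'$. This proves the last assertion.

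Now let $u=-P'(t)$. By convexity, the minimum in the statement equals $t+P(t)/u$.

Fix $0<\ve<u$. The set $F_\alpha$ is contained in the union over $N$ of the sets
$$
\pi\big(\{|S_n-nu|\le\ve n\ \text{ for all }n\ge N\}\big).
$$
For each $n\ge N$, such a set is covered by at most $Z_n(t)e^{n(tu+|t|\ve)}$ arcs of length at most $e^{-n(u-\ve)}$. So its upper box dimension is at most $(P(t)+tu+|t|\ve)/(u-\ve)$. Letting $\ve\to0$ gives $\PD(F_\alpha)\le t+P(t)/u$.

For the lower bound, let $\mu_t=\nu_t\circ\pi^{-1}$. By Lemma \ref{gibbs} and \eqref{conc}, $\mu_t(F_\alpha)=1$. If $x=\pi((\De_n))$, then $B(x,w(\De_n)/K)$ meets the images of at most three atoms of $\Pa_n$, namely $\De_n$ and its neighbors. Hence
$$
\mu_t\big(B(x,w(\De_n)/K)\big)\le3K^{|t|}\,\Gamma_n\,\frac{w(\De_n)^t}{Z_n(t)}.
$$
It follows that $\underline d_{\mu_t}(x)\ge t+P(t)/u$ for $\mu_t$-a.e.\ $x$. By the mass distribution principle, $\HD(F_\alpha)\ge t+P(t)/u$.
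\end{proof}

The Gauss measure $\frac{dx}{(1+x)\log2}$ is ergodic and equivalent to Lebesgue measure, and for it $L=\pi^2/(12\log2)$. We obtain:

\begin{cor}\label{gauss}
There is a universal $C^1$ convex function $P$ with the following property. For Lebesgue-a.e.\ $\rho$, the invariant measure of every $C^4$ cubic critical circle map with rotation number $\rho$ is exact dimensional, with dimension
$$
D=\frac{\pi^2}{12\log2\cdot|P'(0)|}\in(0,1),
$$
and its multifractal spectrum is given by Theorem \ref{multi}.
\end{cor}

\begin{rem}
We do not obtain a closed formula for $D$, and Theorem \ref{multi} says nothing about an endpoint of $\mathcal A$ which does not belong to $\mathcal A$. The restriction to cubic maps in Sections \ref{natext} and \ref{thermo} comes only from Theorems \ref{horse} and \ref{rigid}. The same proofs apply to maps with one critical point of any order for which these two theorems hold.
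\end{rem}

\end{document}
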